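\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LR}{\mathcal{C}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\title[Five-part positivity without a computer]{A computer-free proof of stretched Littlewood--Richardson positivity for at most five parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
King, Tollu and Toumazet conjectured that the polynomial
$t\mapsto c^{t\nu}_{t\lam,t\mu}$ has nonnegative coefficients. Ferudun proved
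this for partitions with at most five parts, using machine enumerations of
cones and a certificate of $87{,}127$ inequalities. We give a proof that can be
checked by hand. The polynomial is a Hilbert polynomial of a moduli space of
three flags, of dimension at most six. When the triple $(\lam,\mu,\nu)$ moves
in the anticanonical direction, the linear coefficient does not decrease, and
neither does a lower bound for the quadratic coefficient. Riemann--Roch and
wall-crossing reduce these facts, and the signs of the higher coefficients, to
Chern class inequalities in codimension two. These follow from the Hodge index
theorem.
\end{abstract}

\maketitle

\section{Introduction}

For partitions with $|\lam|+|\mu|=|\nu|$, write $c^{\nu}_{\lam\mu}$ for the
coefficient of $s_\nu$ in the product of Schur functions $s_\lam s_\mu$. By
work of Derksen and Weyman \cite{DW02} and of Rassart \cite{Rassart}, there is
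a polynomial $P^{\nu}_{\lam\mu}$ with
\[
  P^{\nu}_{\lam\mu}(t)=c^{t\nu}_{t\lam,t\mu}\qquad(t=1,2,\dots).
\]

\begin{conjecture}[King--Tollu--Toumazet \cite{KTT04}]
The polynomial $P^{\nu}_{\lam\mu}$ has no negative coefficient.
\end{conjecture}

The polynomial is $1$ when $c^{\nu}_{\lam\mu}=1$ \cite{KTW} and $t+1$ when
$c^{\nu}_{\lam\mu}=2$ \cite{Ikenmeyer}. Ghodsi \cite{Ghodsi} treats a finite
range of triples with up to seven rows. The general conjecture is open, even
for Kostka numbers; see \cite{GPS}. Our subject is the following result.

\begin{theorem}[Ferudun \cite{Ferudun}]\label{thm:main}
If $\lam,\mu,\nu$ have at most five parts and $|\lam|+|\mu|=|\nu|$, then all
coefficients of $P^{\nu}_{\lam\mu}(t)$ are nonnegative.
\end{theorem}

The proof in \cite{Ferudun}, the only earlier one we know of, applies the
Berline--Vergne formula to the hive polytope and evaluates the local weights by
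computer. The quadratic coefficient takes an enumeration of $17{,}550$ tuples
of normals. The linear coefficient takes a solution of $87{,}127$ inequalities
in $13{,}806$ unknowns. We replace all of this by standard algebraic geometry.
The only list that remains consists of twelve $3\times3$ arrays, in
Lemma~\ref{lem:bad}. The proof falls into three statements, each for partitions
with at most five parts.

\begin{theorem}\label{thm:top}
The coefficients of $t^3,t^4,t^5,t^6$ in $P^{\nu}_{\lam\mu}$ are nonnegative.
\end{theorem}

\begin{theorem}\label{thm:linear}
The coefficient of $t$ in $P^{\nu}_{\lam\mu}$ is nonnegative.
\end{theorem}

\begin{theorem}\label{thm:quadratic}
The coefficient of $t^2$ in $P^{\nu}_{\lam\mu}$ is nonnegative.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:top}--\ref{thm:quadratic}]
The polynomial is zero, or it has constant term $1$ and degree at most six.
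\end{proof}

The method rests on one observation. Let $X$ be a moduli space of three flags
and put $R=c_1(X)/2$. The coefficients of $P^{\nu}_{\lam\mu}$ are intersection
numbers with the Todd class $e^{R}\hat A(X)$, and the lowest ones involve the
term $\hat A_4$, whose sign we do not control. In the \emph{derivative} of the
linear coefficient along $R$, however, the identity $\chi(\mathcal O_X)=1$ and
one vanishing theorem eliminate $\hat A_4$. What is left involves only $c_1$
and $c_2$. The linear coefficient is in turn the derivative along $R$ of a
lower bound for the quadratic coefficient. So both can be estimated by sliding
the triple to the boundary of the Littlewood--Richardson cone.

Several ingredients come from earlier work. The use of Rassart's closed
chambers to pass from general triples to degenerate ones is taken from
\cite{Ferudun}. Following an Euler characteristic through a chain of flips is
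Thaddeus's method \cite{Th94,Th96}, and Lemma~\ref{lem:jump} is a wall-crossing
formula of the kind found in \cite{Paradan}. Lemma~\ref{lem:nef} runs a minimal
model program by varying a quotient, as in \cite{HuKeel}; anticanonical
stability for quiver moduli is studied in \cite{FRS}. The shift by $R$ and the
$\hat A$-class appear in the study of tensor multiplicities in
\cite{CZ,McSwiggen}, and the symmetry of anticanonical Hilbert polynomials is
exploited in \cite{Golyshev}. Sliding along $-R$ is the analogue of passing to
adjoint polytopes \cite{DHNP}.

\section{The flag model and the Riemann--Roch formula}\label{sec:model}

\subsection{Weights}
Fix $n\le5$. Pad the partitions to length $n$, replace $\nu$ by
$(-\nu_n,\dots,-\nu_1)$, and subtract from each of the three vectors its mean.
The result is a triple $b=(\lam,\mu,\nu)$ of dominant weights of $G=SL_n$, and
the Littlewood--Richardson coefficient is
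$\dim(V_\lam\otimes V_\mu\otimes V_\nu)^G$. Let $\LR$ be the closed cone
spanned by the triples for which it is nonzero. Outside $\LR$ the stretched
polynomial is zero. For rational $b\in\LR$ we write it as
\[
  P_b(t)=\sum_k a_k(b)\,t^k,
\]
where $a_k$ is homogeneous of degree $k$. The differences $\lam_i-\lam_{i+1}$,
$\mu_i-\mu_{i+1}$, $\nu_i-\nu_{i+1}$ are the \emph{gaps}. The fundamental
weights are $\omega_j$, with $\omega_0=\omega_n=0$, and $\rho=\sum\omega_j$. We
use four known facts.

\begin{enumerate}
\item[(A)] \emph{Hives} \cite{KT}. $P_b$ is the Ehrhart polynomial of a
nonempty rational polytope in $\R^{\binom{n-1}2}$, so $a_0=1$. If
$\deg P_b\le2$, then Pick's formula for an integral dilate shows that all
$a_k(b)\ge0$. This applies when $n\le3$. It also applies when $n=4$ and a gap
vanishes, since each gap is a sum of two rhombus slacks. For $n=3$ the polytope
is an interval with three upper and six lower bounds. Subtracting them, its
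length is the least of $18$ forms: the six gaps, the six sums
$\lam_i+\mu_j+\nu_k$ with $i+j+k=5$, and the negatives of the six with
$i+j+k=7$.

\item[(B)] \emph{Chambers} \cite[Theorem~4.1]{Rassart},
\cite[Theorem~1]{Sturmfels}. $\LR$ is a finite union of closed polyhedral cones
on each of which the Littlewood--Richardson coefficient is a polynomial. The
$a_k$ are the homogeneous parts of these polynomials, so they extend
continuously to $\LR$.

\item[(C)] \emph{Horn inequalities} \cite{Klyachko,Belkale,KTW}. $\LR$ is
defined by the nonnegativity of the gaps and of the \emph{Horn forms}
\[
  \phi(b)=\sum_{i\in I}\lam_i+\sum_{j\in J}\mu_j+\sum_{k\in K}\nu_k .
\]
Here $I,J,K\subset\{1,\dots,n\}$ have a common size $r$ with $0<r<n$, and their
complements index Schubert classes with intersection number one. The degree
condition on these classes says that $\phi(\rho,\rho,\rho)=r(n-r)/2$. In
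particular Weyl's inequalities hold on $\LR$: the sum $\lam_i+\mu_j+\nu_k$ is
$\ge0$ if $i+j+k\le n+2$ and $\le0$ if $i+j+k\ge2n+1$.

\item[(D)] \emph{Factorization} \cite{KTT09,DW11}. If a Horn form vanishes at
$b\in\LR$, then $P_b=P_{b'}P_{b''}$ for triples $b',b''$ with $r$ and $n-r$
parts.
\end{enumerate}

\subsection{Quotients}
A \emph{type} $\tau$ divides the indices of each of $\lam,\mu,\nu$ into
consecutive blocks. A \emph{tie} is a pair of indices in one block. Let $W$ be
the space of triples of weights that are constant on blocks, and put
$\LR_\tau=\LR\cap W$. Let $Y$ be the corresponding product of three partial
flag varieties of $\C^n$. The elements of $W$ are the real line bundles on $Y$,
and by Borel--Weil $P_b$ counts invariant sections. Put
\[
  d=\dim Y-\dim G=\tbinom{n-1}{2}-\#\{\text{ties}\},\qquad
  R=(\rho,\rho,\rho)-\tfrac12\sum_{\text{ties}}\alpha\ \in W,
\]
where $\alpha$ is the positive root of the tie. Then $-K_Y=2R$.

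Given a point of $Y$, a subquotient $U$ of $\C^n$ inherits three flags. Its
\emph{dimension vector} lists the dimensions of their graded pieces, one for
each block. Let $\ell_U(b)$ be the sum of the weights that $b$ gives these
pieces, counted with multiplicity. By the Hilbert--Mumford criterion, the point
is $b$-semistable if and only if $\ell_U(b)\le0$ for all subspaces
$0\ne U\ne\C^n$, and stable if and only if these inequalities are strict
\cite{Klyachko}.

Assume from now on that $n=5$ and $W\ne0$, or that $n=4$ and all flags are
complete. The form $\ell_U$ determines the dimension vector of $U$ up to real
multiples of that of $\C^n$. Under our assumption, therefore, no $\ell_U$ with
$0<\dim U<n$ vanishes on all of $W$. The finitely many hyperplanes $\ell_U=0$
are the \emph{walls}. They cut the interior of $\LR_\tau$ into open
\emph{chambers}.

For $b$ in a chamber, semistable points are stable and $PGL_n$ acts freely on
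them. So $X=Y^{ss}(b)/G$ is a smooth projective variety of dimension $d$, which
depends only on the chamber. Each $v\in W$ descends to a class in $H^2(X,\R)$,
again written $v$. The class $b$ is ample, every element of $\LR_\tau$ is
effective, and $c_1(X)=2R$. Put $\sigma=c_1(X)^2-2c_2(X)$, the sum of the
squares of the Chern roots of $X$. Then
\[
  \Td(X)=e^R\hat A,\qquad \hat A=1-\frac{\sigma}{24}+\hat A_4+\hat A_6 .
\]
Define $F_X(v)=\int_Xe^{v}\Td(X)$. By Serre vanishing and Riemann--Roch,
$P_b(t)=F_X(tb)$. Hence $F_X(0)=1$ and
\begin{equation}\label{eq:rr}
  a_k(b)=\frac{1}{k!}\,b^k\Td_{d-k}(X).
\end{equation}

Call the type \emph{admissible} if moreover $d\ge3$. A Horn form takes the
values $0,\pm1$ on roots. So if $(I,J,K)$ separates $\kappa$ of the ties, then
\begin{equation}\label{eq:phiR}
  2\phi(R)\ge r(n-r)-\kappa .
\end{equation}
For an admissible type the right side is positive. Thus $R$ lies in the
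interior of $\LR_\tau$.

\section{Wall-crossing}\label{sec:walls}

Let the type be admissible, and let $b$ lie on exactly one wall. Assume that
$b$ is interior to $\LR_\tau$, or that the flags are complete and $b\in\LR$ has
positive gaps. Let $X_\pm$ be the quotients on the two sides; one of them may
be empty. If no point is strictly $b$-semistable then $X_+=X_-$, and we ignore
the wall.

\begin{lemma}\label{lem:two}
A strictly $b$-semistable point has exactly two Jordan--H\"older factors. Their
dimension vectors are distinct and depend only on the wall.
\end{lemma}

\begin{proof}
We claim that each factor has a nonzero graded piece in a block of size one.
This is clear if some flag is complete. Otherwise $n=5$ and each flag has
exactly one tie, say $\{i,i+1\}$, $\{j,j+1\}$ and $\{k,k+1\}$. A factor
supported on these blocks would force
$\lam_i+\mu_j+\nu_k=\lam_{i+1}+\mu_{j+1}+\nu_{k+1}$ to vanish at $b$. By Weyl's
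inequalities this form has constant sign on $\LR_\tau$, so it has no interior
zero. This proves the claim.

On the blocks of size one, the dimension vectors of the factors are therefore
nonzero $0/1$ vectors with disjoint supports. They all lie in a plane determined
by the wall, since their forms $\ell_U$ are proportional. So there are two of
them, and the plane contains only one such pair.
\end{proof}

Let $Z$ be the product of the moduli spaces of the two factors. It is smooth
and projective by the lemma. It carries universal families $E',E''$, of ranks
$r$ and $n-r$, because each factor has a graded piece of dimension one. At a
direct sum of two factors, the stabilizer in $PGL_n$ is $\C^*$. The normal
space to the locus of such sums splits into two parts, of weights $\pm1$:
\begin{equation}\label{eq:normal}
  N_1=\Bigl(\bigoplus_{f=1}^3\Hom(E',E'')/\Hom_f(E',E'')\Bigr)\Big/\Hom(E',E''),
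\end{equation}
and $N_2$, defined with $E'$ and $E''$ interchanged. Here $\Hom_f$ denotes the
maps that respect the $f$th flag. The last term embeds in the sum because
nonisomorphic stable objects of equal slope have no morphisms.

In this situation, Thaddeus's theorem \cite[\S\S4--5]{Th96} (compare \cite{BH})
says the following. Label $N_1,N_2$ suitably as $N_+,N_-$, of ranks $p,q$. Then
$X_\pm$ contains the bundle of lines $\PP(N_\pm)$, with normal bundle
$N_\mp(-1)$, and the complements of these two loci are equal. Blowing up the
two loci gives the same variety, with exceptional divisor
$E=\PP(N_+)\times_Z\PP(N_-)$. If $q=0$, then $X_-$ is empty and
$X_+=\PP(N_+)$.

Write $z=\dim Z$, and let $\kappa$ be the number of ties shared between the two
factors. Counting dimensions gives
\begin{equation}\label{eq:pq}
  p+q=r(n-r)-\kappa,\qquad d=z+p+q-1 .
\end{equation}
Let $\ell(v)$ be the weight of the stabilizer on $v$, with the sign that makes
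it positive on the side of $X_+$. Then $\ell=0$ is the wall, and $v$ restricts
to $v_Z\pm\ell(v)\xi_\pm$ on $\PP(N_\pm)$. Here $\xi_\pm=c_1(\mathcal O(1))$
and $v_Z$ is a class on $Z$. Restricting $c_1(X_+)$ gives
\begin{equation}\label{eq:ellR}
  2\ell(R)=p-q,\qquad 2R_Z=c_1(Z)+c_1(N_+)+c_1(N_-).
\end{equation}
Finally, put
\[
  \bar R=\frac{c_1(Z)}2+\frac{q\,c_1(N_+)+p\,c_1(N_-)}{p+q}.
\]

\begin{lemma}\label{lem:jump}
Suppose $p>q$, and let $\ell(v)=0$. Up to terms of degree at most $z-2$ in $v$,
\[
  (F_{X_+}-F_{X_-})(v+tR)=(-1)^q\binom{t\ell(R)+p-1}{p+q-1}
  \left(\frac{v_Z^{z}}{z!}+(t+1)\frac{v_Z^{z-1}\bar R}{(z-1)!}\right).
\]
The second summand is omitted when $z=0$.
\end{lemma}

\begin{proof}
Let $w\in W$ be sufficiently divisible, with $l=\ell(w)\ge q$, and suppose
$q\ge1$. On the common blow-up we have $-E|_E=\xi_++\xi_-$, so the two
pull-backs of $w$ satisfy $w_+=w_--lE$. Removing one copy of $E$ at a time,
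\[
  F_{X_-}(w)-F_{X_+}(w)=\sum_{j=0}^{l-1}\chi\bigl(E,\ w_Z+j\xi_++(j-l)\xi_-\bigr).
\]
The direct image on $Z$ of $j\xi_+$ is $\Sym^jN_+^*$. That of $(j-l)\xi_-$ is
$\det N_-\otimes\Sym^{l-j-q}N_-$, in degree $q-1$. Summing over $j$,
\[
  F_{X_+}(w)-F_{X_-}(w)
  =(-1)^q\chi\bigl(Z,\ w_Z\otimes\det N_-\otimes\Sym^{l-q}(N_+^*\oplus N_-)\bigr).
\]
This clearly also holds for $q=0$. Both sides are polynomials in $w$, so we may
put $w=v+tR$ and $l=t(p-q)/2$. The symmetric power has rank
$\binom{l+p-1}{p+q-1}$. In Riemann--Roch on $Z$, the class that multiplies this
rank and $v_Z^{z-1}/(z-1)!$ is
\[
  \frac{c_1(Z)}2+tR_Z+c_1(N_-)+\frac{l-q}{p+q}\bigl(c_1(N_-)-c_1(N_+)\bigr).
\]
By \eqref{eq:ellR} it equals $(t+1)\bar R$.
\end{proof}

\section{Passage to a nef anticanonical class}\label{sec:nef}

The class $R$ need not be nef on $X$. It becomes nef after flips, with no
divisor created or contracted. The \emph{base locus} of $R$ will mean the
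common zero set of the sections of all its positive multiples.

\begin{lemma}\label{lem:nef}
Let $X$ be a quotient of admissible type. One can pass from $X$ to a quotient
$X^\circ$ on which $R$ is big and has empty base locus, by crossing distinct
walls from the side $X_-$ to the side $X_+$, each with $p>q\ge2$. The base
locus of $R$ on $X$ has codimension at least three, and at least four if $d=6$.
\end{lemma}

\begin{proof}
Take a general rational $b$ in the chamber of $X$. Let $\Delta\subset Y$ be the
union of the $b$-unstable prime divisors. As $G$ has no characters, $\Delta$ is
the zero set of an invariant section $s_\Delta$ of some $e\in\LR_\tau$. (If
$\Delta$ is empty then $e=0$.) An invariant section of $me$, divided by
$s_\Delta^m$, is a regular function on $X$ and hence constant. So the points of
$\Delta$ are $e$-unstable, and they are unstable for all weights near $e$.

For small rational $\eps>0$, consider the path
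\[
  b_s=e+\eps\bigl((1-s)b+sR\bigr),\qquad 0\le s<1 .
\]
It lies in the interior of $\LR_\tau$, and $\Delta$ is unstable along it. It
meets only walls through $e$, and it meets them one at a time because $b$ is
general. Multiplication by $s_\Delta$ shows that
$Y^{ss}(b)\subset Y^{ss}(b_0)$. Both sets have projective geometric quotients,
so they are equal, and the path starts at $X$.

At each wall, call the earlier side $X_-$. Then $\ell(b)<0<\ell(R)$, so $p>q$
by \eqref{eq:ellR}. Both sides are nonempty, so $q\ge1$. The locus that becomes
unstable has codimension $p\ge2$. Hence the unstable divisors are, at every
stage, exactly the components of $\Delta$. The locus that becomes stable has
codimension $q$ and cannot be one of these, so $q\ge2$. Thus $p\ge3$. If $d=6$
then $p+q$ is even by \eqref{eq:pq}, so $p\ge4$.

Let $X^\circ$ be the last quotient. Its points are semistable for the limit
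weight $e+\eps R$, and $e$ is trivial on both $X$ and $X^\circ$. So $R$ has no
base point on $X^\circ$. Its base points on $X$ lie in the loci that become
unstable along the path. Finally, $R$ is big on $X^\circ$ because it is
interior to $\LR_\tau$, and so is the sum of an ample class and an effective
one.
\end{proof}

\section{Chern class inequalities and the top four coefficients}\label{sec:hodge}

Let $X$ be a quotient of admissible type. For $\gamma\in H^4(X,\R)$ write
$\gamma\succeq0$ if
\[
  b^{\,j}R^{\,d-2-j}\gamma\ge0
\]
for all $b$ in the chamber of $X$ and all $j$ with $0\le j\le d-2$ such that
the base locus of $R$ has dimension at most $j$. For such $j$ and rational $b$,
let $T$ be a general complete intersection of $j$ very ample divisors
proportional to $b$. It meets the base locus in a finite set, so $R$ is nef on
$T$. In particular $R^2\succeq0$.

For $Q=\sum v_i^2\in\Sym^2W$ and a linear form $\phi$ on $W$, put
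$Q(\phi)=\sum\phi(v_i)^2$.

\begin{lemma}\label{lem:hodge}
Let $Q_1,\dots,Q_h\in\Sym^2W$ be positive semidefinite, and suppose that each
$Q_i-\gamma$ is zero or effective on $X$. Put
$\|\phi\|=\frac1h\sum_i\sqrt{Q_i(\phi)}$. If $\theta>0$ and
$\|\phi\|^2\le\theta\,\phi(R)^2$ for all gaps and all Horn forms $\phi$, then
$\theta R^2-\gamma\succeq0$.
\end{lemma}

\begin{proof}
The class $H=R+\eps b$ is ample on $T$. For a class $\eta$ of codimension two,
put $\langle\eta\rangle=\eta H^{d-j-2}T/H^{d-j}T$. As $T$ is general, this is
nonnegative when $\eta$ is effective. Likewise the form
$\phi(v)=\langle vH\rangle$ is nonnegative on $\LR_\tau$, and
$\phi(R)\le\phi(H)=1$.

By (C) and Farkas's lemma, $\phi$ is a nonnegative combination of gaps and Horn
forms. Since $\|\cdot\|$ is a seminorm, it follows that
$\|\phi\|^2\le\theta\phi(R)^2\le\theta$. The Hodge index theorem on $T$
\cite[\S1.6]{Lazarsfeld} says that $\langle v^2\rangle\le\phi(v)^2$ for all
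$v$. Hence
\[
  \langle\gamma\rangle\le\min_i\langle Q_i\rangle\le\min_iQ_i(\phi)\le\|\phi\|^2\le\theta .
\]
Thus $(\theta H^2-\gamma)H^{d-j-2}T\ge0$. Let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:chern}
Let $d\in\{4,5,6\}$ and $\theta_d=48/(d(d-1))$, so that $\theta_4=4$,
$\theta_5=12/5$ and $\theta_6=8/5$. Then $\theta_dR^2-\sigma\succeq0$. If $d=5$
and $\alpha$ is the root of the tie, then also
$\frac{12}5R^2-\sigma-\frac25\alpha^2\succeq0$.
\end{proposition}

The class $\alpha$ lives on the space of complete flags, but $\alpha^2$ is a
class on $X$, as the proof shows.

\begin{proof}
Here $n=5$ and there are at most two ties. So the blocks have size at most two.
We list the flags with ties first; the third flag is then complete. Let
$x_{f,a}\in W$ be the orthogonal projection of the $a$th unit vector of the
$f$th factor, and put $S_f=\sum_ax_{f,a}^2$.

For a complete flag, the $-x_{f,a}$ are the Chern roots of the universal
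bundle, normalized to have $c_1=0$. So all complete flags give the same class
$S_f$ on $X$. The squares of the positive roots add up to $5S_3$. The squares of
the roots of the ties of flag $f$ add up to $2(S_3-S_f)$. The tangent bundle of
$X$ descends from $T_Y/\mathfrak{sl}_5$, so on $X$
\[
  \sigma=15S_3-2(S_3-S_1)-2(S_3-S_2)-10S_3=2S_1+2S_2+S_3 .
\]

We now evaluate the forms in Lemma~\ref{lem:hodge}. A gap $\phi$ of flag $f$,
between blocks of sizes $g$ and $g'$, has
\[
  \phi(R)=\tfrac12(g+g')\ge1,\qquad S_f(\phi)=\tfrac1g+\tfrac1{g'}\le2,
\]
and the other two $S$'s vanish on it. For a Horn form $\phi$, put
$m=r(5-r)\in\{4,6\}$. Then $S_f(\phi)$ is $m/5$, less $1/2$ for each separated
tie of flag $f$. By \eqref{eq:phiR},
\begin{equation}\label{eq:horn}
  (2S_1+2S_2+S_3)(\phi)=m-\kappa\le2\phi(R).
\end{equation}

\emph{The case $d=6$.} Use the three forms $5S_f$, each equal to $\sigma$ on
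$X$. The ratio $\|\phi\|^2/\phi(R)^2$ is $10/9$ for a gap and $4/m\le1$ for a
Horn form.

\emph{The case $d=4$.} Use the single form $2S_1+2S_2+S_3$. The ratio is at
most $4$ for a gap. By \eqref{eq:horn} it is at most $4/(m-\kappa)\le2$ for a
Horn form.

\emph{The case $d=5$, second inequality.} Use the two forms
$\frac65S_1+\frac{19}5S_f$ with $f=2,3$, each equal to
$\sigma+\frac25\alpha^2$ on $X$. The ratio is at most $12/5$ for a gap of the
first flag and is $19/10$ for the other gaps. For a Horn form it is at most
$4m/(m-1)^2\le16/9$.

\emph{The case $d=5$, first inequality.} The forms $2S_1+3S_f$ are too large on
some gaps of the first flag, so we correct them. Let the tie be $\{i,i+1\}$.
Let $j$ range over the indices in $\{1,\dots,4\}$ with $|j-i|\ge2$; there are at
most two. Put
\[
  \beta_j=x_{1,j}-x_{1,j+1},\qquad
  D_{j,2}=(\omega_j,\omega_{5-j},0),\qquad D_{j,3}=(\omega_j,0,\omega_{5-j}).
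\]

The class $D(D-\beta_j)$ is effective for $D=D_{j,f}$. Indeed, $D$ is the
irreducible divisor on which the $j$-dimensional space of the first flag meets
the $(5-j)$-dimensional space of flag $f$. Forgetting the former space is a
$\PP^1$-bundle, on whose fibres $D$ has degree one. So the equation of $D$ is an
invariant section of a rank two bundle on the base, with Chern roots $D$ and
$D-\beta_j$. Since $D$ is irreducible and is not a pull-back, this section has
no zeros in codimension one. Its zero locus represents $D(D-\beta_j)$.

We may therefore use the two forms
\[
  Q_f=2S_1+3S_f+\frac85\sum_jD_{j,f}(D_{j,f}-\beta_j),\qquad f=2,3 .
\]
They are positive semidefinite, because $D(D-\beta_j)\ge-\beta_j^2/4\ge-S_1/2$
as quadratic forms. A gap of the first flag between two blocks of size one has
$Q_f(\phi)=4-\frac85=\frac{12}5$. A gap next to the tie has $Q_f(\phi)=3$ and
$\phi(R)=\frac32$. A gap of another flag has
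$\|\phi\|^2\le\frac14(6+\frac85)<\frac{12}5$.

Now let $\phi$ be a Horn form, and put $\bar r=\min(r,5-r)$. The number
$\phi(D_{j,2}-\beta_j)$ has the form $|I\cap A|+|J\cap B|-r$ with $|A|+|B|=5$.
So it is at most $\bar r$, and the same holds for $f=3$. Next,
\[
  2R=\sum_{k\ne i}\bigl((\omega_k,\omega_{5-k},0)+(\omega_k,0,\omega_{5-k})\bigr)
  +\sum_k(0,\omega_k,\omega_{5-k})
  +(\omega_{i-1}+\omega_{i+1},\omega_{5-i},\omega_{5-i}).
\]
Every summand lies in $\LR$, the last one by the Pieri rule. Hence the numbers
$\phi(D_{j,f})$ are nonnegative, with sum at most $2\phi(R)$. Together with
\eqref{eq:horn}, this gives
\[
  \|\phi\|^2\le\tfrac12(Q_2+Q_3)(\phi)\le2\phi(R)\bigl(1+\tfrac45\bar r\bigr).
\]
By \eqref{eq:phiR}, $\phi(R)\ge\frac32$ if $\bar r=1$ and $\phi(R)\ge\frac52$
if $\bar r=2$. In both cases the right side is at most $\frac{12}5\phi(R)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
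By (B) we may take $b$ in a chamber for three complete flags in $\C^5$. Formula
\eqref{eq:rr} reads
\[
  a_6=\frac{b^6}{6!},\qquad a_5=\frac{b^5R}{5!},\qquad
  a_4=\frac{b^4(12R^2-\sigma)}{24\cdot4!},\qquad
  a_3=\frac{b^3R\,(4R^2-\sigma)}{24\cdot3!}.
\]
The first two are nonnegative because $b$ is ample and $R$ is effective. By
Lemma~\ref{lem:nef} the base locus of $R$ has dimension at most two. So the last
two are nonnegative by Proposition~\ref{prop:chern} and $R^2\succeq0$.
\end{proof}

\section{The linear coefficient}\label{sec:linear}

On the chamber of $X$, the derivative of $a_1$ in the direction $R$ is the
constant
\[
  \Lambda(X)=R\cdot\Td_{d-1}(X)=\frac{d}{dt}\Big|_{t=0}F_X(tR).
\]
We show that it is nonnegative, first on $X^\circ$ and then on $X$.

\subsection{The nef model}

\begin{lemma}\label{lem:slope}
For every admissible type, $\Lambda(X^\circ)\ge\max(0,d-4)$.
\end{lemma}

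\begin{proof}
Put $g(u)=F_{X^\circ}((u-1)R)=\int e^{uR}\hat A$. This polynomial has the parity
of $d$, and it satisfies $g(1)=1$ and $g'(1)=\Lambda(X^\circ)$. If $d=3$, it
follows that $g'(1)=1+R^3/3>0$.

If $d=6$, then $R$ is a line bundle on $X^\circ$, because $\rho=(2,1,0,-1,-2)$
lies in the root lattice. It is nef and big, and $-R=K+R$. So $g(0)=\chi(-R)=0$
by Kawamata--Viehweg vanishing \cite[\S4.3]{Lazarsfeld}. Thus, for $d=4,5,6$,
\[
  g(u)=Au^d+Bu^{d-2}+Cu^{d-4},\qquad
  A=\frac{R^d}{d!},\quad B=-\frac{R^{d-2}\sigma}{24\,(d-2)!},\quad A+B+C=1 .
\]
Eliminating $C$ and applying Proposition~\ref{prop:chern} with $j=0$, we get
\[
  g'(1)=d-4+4A+2B=d-4+\frac{R^{d-2}(\theta_dR^2-\sigma)}{12\,(d-2)!}\ge d-4 .\qedhere
\]
\end{proof}

\subsection{The flips}
Consider a wall from Lemma~\ref{lem:nef}. Since $p+q\ge5$, formula
\eqref{eq:pq} shows that $n=5$, that the factors have dimensions two and three,
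and that $z\le1$. If $z=1$, then $(d,p,q,\kappa)$ is $(6,4,2,0)$ or
$(5,3,2,1)$. In that case both factors carry complete flags. The factor of
dimension two is rigid, and the other moves in a unirational curve, so
$Z\cong\PP^1$.

Put $v=0$ in Lemma~\ref{lem:jump} and differentiate at $t=0$. This gives
\begin{equation}\label{eq:kink}
  \Lambda(X_-)-\Lambda(X_+)=\frac{p-q}2\cdot\frac{(p-1)!\,(q-1)!}{(p+q-1)!}\;\delta,
  \qquad
  \delta=\begin{cases}1,&z=0,\\ \deg\bar R,&z=1.\end{cases}
\end{equation}
For $z=1$ the right side is $\delta/20$ if $d=6$ and $\delta/24$ if $d=5$.

\begin{lemma}\label{lem:bad}
For a given type, $\delta$ can be negative on at most $24$ walls. Its only
possible negative value is $-1/3$ if $d=6$ and $-1/5$ if $d=5$.
\end{lemma}

\begin{proof}
We may assume $z=1$. Take $E'$ to be the rigid factor, trivial along $Z$. Let
$M_{f,1},M_{f,2},M_{f,3}$ be the graded lines of the $f$th flag of $E''$, in
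order of decreasing weight. Let $u_{f,a}$ count the weights of $E'$ in flag $f$
that are greater than the weight of $M_{f,a}$, and let $u'_{f,a}$ count those
that are smaller. Thus $0\le u_{f,1}\le u_{f,2}\le u_{f,3}\le2$, and
$u_{f,a}+u'_{f,a}=2$ except at the shared tie, where the sum is $1$. By
\eqref{eq:normal}, in $K$-theory,
\[
  N_1=\sum u_{f,a}M_{f,a}-2E'',\qquad N_2=\sum u'_{f,a}M_{f,a}^*-2(E'')^* .
\]
If these bundles have ranks $r_1,r_2$ and degrees $n_1,n_2$, then
\[
  r_1=\sum u_{f,a}-6,\qquad \delta=1+\frac{r_2n_1+r_1n_2}{r_1+r_2}.
\]

A triple of $GL_3$-weights with total sum zero defines a line bundle on $Z$.
Its degree is the linear form with coefficients $-\deg M_{f,a}$. For triples
near the weights of $E''$, normalized to total sum zero, this degree is the
length of the hive interval. So it is one of the $18$ forms in (A). After a
twist of $E''$, which does not change $\delta$, we can read the degrees of the
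$M_{f,a}$ from that form.

Suppose the form is a gap. Then $\deg M_{f,a}=-1$ and $\deg M_{f,a+1}=1$ for
one pair $(f,a)$, and the other degrees are zero. Hence
$n_1=u_{f,a+1}-u_{f,a}\ge0$ and $n_2=u'_{f,a}-u'_{f,a+1}\ge0$, so $\delta\ge1$.

Suppose the form is $\lam_i+\mu_j+\nu_k$ with $i+j+k=5$. Then $M_{1,i}$,
$M_{2,j}$, $M_{3,k}$ and $E''$ have degree $-1$, and the other lines have degree
zero. Put $\Sigma=u_{1,i}+u_{2,j}+u_{3,k}$. Let $\kappa'$ be $1$ if one of these
three lines belongs to the shared tie, and $0$ otherwise. Then
\[
  n_1=2-\Sigma,\qquad n_2=4-\Sigma-\kappa' .
\]
The triple $(i,j,k)$ is a permutation of $(3,1,1)$ or $(2,2,1)$. As the rows of
$u$ are nondecreasing and bounded by $2$,
\begin{equation}\label{eq:count}
  r_1+6\ \ge\ (4-i)u_{1,i}+(4-j)u_{2,j}+(4-k)u_{3,k}\ \ge\ 3\Sigma-4 .
\end{equation}
The same estimate applies if the tied weight of $E'$ is counted as greater. It
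then gives $3(\Sigma+\kappa')-4\le r_1+\kappa+6\le10$. So $\Sigma+\kappa'\le4$,
that is, $n_2\ge0$.

If $\Sigma\le3$, then $n_1\ge-1$ and $\delta>0$. Otherwise $\Sigma=4$,
$\kappa'=0$ and $\delta=(r_1-r_2)/(r_1+r_2)$. This is negative only for
$r_1=2$, and then it has the stated value. In that case \eqref{eq:count} is an
equality throughout. Up to order, the rows of $u$ are therefore
\[
  (0,0,2),\ (c,c,c),\ (2-c,2-c,2-c)\quad(c=0,1,2),\qquad\text{or}\qquad
  (0,2,2),\ (0,2,2),\ (0,0,0).
\]
With $c$ as above there are $9+3=12$ such arrays. The array determines the
wall, because $M_{f,a}$ lies in the block containing the index $a+u_{f,a}$.

The six remaining forms reduce to the preceding six on dualizing the three
flags. They contribute at most $12$ more walls.
\end{proof}

\begin{proposition}\label{prop:slope}
$\Lambda(X)\ge0$ for every quotient $X$ of admissible type.
\end{proposition}

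\begin{proof}
Sum \eqref{eq:kink} over the walls between $X$ and $X^\circ$. If $d\le4$, no
term is negative. If $d\ge5$, at most $24$ terms are negative and each is at
least $-1/60$. In that case Lemma~\ref{lem:slope} gives
$\Lambda(X)\ge1-24/60>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We show that $a_1(b)\ge0$ for rational $b\in\LR$ and all $n\le5$. We use
induction on $n$ and, for fixed $n$, on the number of nonzero gaps. By (A) we
may assume that $n=5$, or that $n=4$ and no gap vanishes. If a Horn form
vanishes at $b$, then (D) gives $a_1(b)=a_1(b')+a_1(b'')\ge0$.

Otherwise $b$ is interior to $\LR_\tau$, where $\tau$ is the type whose blocks
are the sets of equal entries of $b$. If $d\le2$, then $\deg P_b\le2$ by
\eqref{eq:rr} and (B), so (A) applies. If $d\ge3$, we may assume by (B) that $b$
lies in a chamber. The ray $b-sR$, $s\ge0$, leaves $\LR_\tau$ at a rational
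point $b_0$, since the gaps between blocks are positive on $R$. On the segment
from $b_0$ to $b$, the function $a_1$ is continuous and piecewise linear. Its
slopes are nonnegative by Proposition~\ref{prop:slope}, so
$a_1(b)\ge a_1(b_0)$. At $b_0$, a Horn form or one more gap vanishes. Hence
$a_1(b_0)\ge0$.
\end{proof}

\section{The quadratic coefficient}\label{sec:quadratic}

Now let $n=5$ and let all flags be complete, so that $d=6$. Let $\Psi_X(v)$ be
the part of degree two in $v$ of
\[
  \frac12\int_{-2}^0F_X(v+tR)\,dt=\int_Xe^v\hat A\,\frac{\sinh R}{R}.
\]
Explicitly,
\[
  \Psi_X(v)=\tfrac12v^2\Gamma,\qquad
  \Gamma=\hat A_4-\frac{R^2\sigma}{144}+\frac{R^4}{120}.
\]
Expanding $\Td=e^R\hat A$ gives
\[
  \Td_5=R\,\Gamma,\qquad
  \Td_4=\Gamma+\tfrac1{72}R^2\bigl(\tfrac{12}5R^2-\sigma\bigr).
\]
Let $b$ lie in the chamber of $X$. The first identity shows that the derivative
of $\Psi_X$ at $b$ in the direction $R$ is $a_1(b)$. The second, with
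Lemma~\ref{lem:nef} and Proposition~\ref{prop:chern} for $j=2$, shows that
\begin{equation}\label{eq:lower}
  a_2(b)\ge\Psi_X(b).
\end{equation}
It remains to examine $\Psi$ on walls and on the boundary of $\LR$.

\begin{lemma}\label{lem:psiwall}
Let $b\in\LR$ have positive gaps and lie on exactly one wall, with $p>q$. Then
$\Psi_{X_+}(b)\ge\Psi_{X_-}(b)$, where $\Psi_{X_-}=0$ if $X_-$ is empty.
\end{lemma}

\begin{proof}
By \eqref{eq:pq}, either $z=1$, or $z=3$ and $p+q=4$. If $z=1$, the difference
in Lemma~\ref{lem:jump} has no quadratic part in $v$, and equality holds. If
$z=3$, that lemma gives
\[
  \Psi_{X_+}(b)-\Psi_{X_-}(b)
  =\frac{(-1)^q}{4}\,b_Z^2\bar R\int_{-2}^0(t+1)\binom{t\ell(R)+p-1}{3}dt .
\]
This is $\frac7{90}b_Z^2\bar R$ for $(p,q)=(4,0)$ and $\frac1{90}b_Z^2\bar R$
for $(p,q)=(3,1)$. The class $b_Z$ is nef, because $b$ is nef on $X_+$. So it
suffices to show that $\bar R$ is effective.

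The variety $Z$ is a quotient of three complete flags in $\C^4$, so $c_1(Z)$ is
effective. For $q=0$ we have $\bar R=c_1(Z)/2$, and we are done. For $q=1$, the
variety $Z=\PP(N_-)$ lies in $X_-$ with normal bundle $N_+\otimes N_-$. By
adjunction,
\[
  \bar R=\tfrac12c_1(Z)+\tfrac14c_1(N_+\otimes N_-)=\tfrac14c_1(Z)+\tfrac12R|_Z,
\]
where $R$ is restricted from $X_-$. The base locus of $R$ on $X_-$ has dimension
at most two, so it does not contain $Z$. Hence $R|_Z$ is effective.
\end{proof}

\begin{lemma}\label{lem:psigap}
Let $b\in\LR$ lie on no wall and have exactly one zero gap. If $X$ is the
quotient for the adjacent chamber, then $\Psi_X(b)\ge0$.
\end{lemma}

\begin{proof}
The point $b$ lies in a chamber for a type with one tie, whose root we call
$\alpha$. Let $X'$ be the five-dimensional quotient for that chamber, with
classes $R'$ and $\sigma'$. Forgetting one subspace is a $\PP^1$-bundle
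$\pi\colon X\to X'$ with relative tangent class $\alpha$. Thus $R=R'+\alpha/2$
and $\sigma=\sigma'+\alpha^2$. The classes $b$, $\alpha^2$ and $\hat A(X)$ are
pulled back from $X'$, and $\pi_*\alpha=2$. Therefore $\pi_*\hat A_4=0$,
$\pi_*R^2=2R'$ and $\pi_*R^4=4R'^3+R'\alpha^2$. This gives
\[
  \Psi_X(b)=\tfrac1{144}\,b^2R'\bigl(\tfrac{12}5R'^2-\sigma'-\tfrac25\alpha^2\bigr).
\]
By Lemma~\ref{lem:nef}, the base locus of $R'$ has dimension at most two. So
this number is nonnegative by the second inequality of
Proposition~\ref{prop:chern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By (B) we may take $b$ to be a general point of $\LR$. Let $b_0$ be the point
where the ray $b-sR$ leaves $\LR$. The segment from $b_0$ to $b$ meets the walls
one at a time, and $b_0$ is a general point of a facet. Follow $\Psi$ along this
segment, evaluating it in each chamber on the quotient for that chamber.

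The initial value is nonnegative. This is Lemma~\ref{lem:psigap} if the facet is
given by a gap, and Lemma~\ref{lem:psiwall} with $X_-$ empty if it is given by a
Horn form. Inside a chamber, the derivative of $\Psi$ is $a_1$, which is
nonnegative by Theorem~\ref{thm:linear}. Each wall is crossed in the direction
of $R$, so from $X_-$ to $X_+$ with $p>q$, by \eqref{eq:ellR}. There $\Psi$ does
not decrease, by Lemma~\ref{lem:psiwall}. Hence $\Psi_X(b)\ge0$, and
$a_2(b)\ge0$ by \eqref{eq:lower}.
\end{proof}

\section{Beyond five parts}

The bound $d\le6$ enters in two places. In Lemma~\ref{lem:slope}, the known
values of $g$ determine every coefficient beyond those given by $c_1$ and $c_2$.
In Lemma~\ref{lem:bad}, the flips take place over points or lines. For six parts
$d=10$, and neither argument applies as it stands. We have also not addressed
the further results of \cite{Ferudun} on strict positivity and on the top four
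coefficients of full-dimensional hives of arbitrary size.

\begin{thebibliography}{99}

\bibitem{Belkale} P. Belkale, \emph{Local systems on $\PP^1-S$ for $S$ a finite
set}, Compositio Math. 129 (2001), 67--86.

\bibitem{BH} H. Boden and Y. Hu, \emph{Variations of moduli of parabolic
bundles}, Math. Ann. 301 (1995), 539--559.

\bibitem{CZ} R. Coquereaux and J.-B. Zuber, \emph{From orbital measures to
Littlewood--Richardson coefficients and hive polytopes}, Ann. Inst. Henri
Poincar\'e D 5 (2018), 339--386.

\bibitem{DW02} H. Derksen and J. Weyman, \emph{On the Littlewood--Richardson
polynomials}, J. Algebra 255 (2002), 247--257.

\bibitem{DW11} H. Derksen and J. Weyman, \emph{The combinatorics of quiver
representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem{DHNP} S. Di Rocco, C. Haase, B. Nill and A. Paffenholz,
\emph{Polyhedral adjunction theory}, Algebra Number Theory 7 (2013),
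2417--2446.

\bibitem{Ferudun} A. Ferudun, \emph{Positivity of stretched
Littlewood--Richardson coefficients for partitions of length at most five},
arXiv:2607.22301.

\bibitem{FRS} H. Franzen, M. Reineke and S. Sabatini, \emph{Fano quiver moduli},
arXiv:2001.10556.

\bibitem{GPS} A. Garber, I. Pak and Z. Slonim, \emph{On stretched Kostka
polynomials}, arXiv:2611.18973.

\bibitem{Ghodsi} M. Ghodsi, \emph{A finite cover for coefficient positivity of
stretched Littlewood--Richardson polynomials in the seven-row, size-thirty box},
arXiv:2609.14357.

\bibitem{Golyshev} V. Golyshev, \emph{The canonical strip. I}, Russian Math.
Surveys 64 (2009), 145--147.

\bibitem{HuKeel} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan
Math. J. 48 (2000), 331--348.

\bibitem{Ikenmeyer} C. Ikenmeyer, \emph{Small Littlewood--Richardson
coefficients}, J. Algebraic Combin. 44 (2016), 1--29.

\bibitem{KTT04} R. C. King, C. Tollu and F. Toumazet, \emph{Stretched
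Littlewood--Richardson and Kostka coefficients}, in Symmetry in Physics, CRM
Proc. Lecture Notes 34, Amer. Math. Soc., 2004, 99--112.

\bibitem{KTT09} R. C. King, C. Tollu and F. Toumazet, \emph{Factorisation of
Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A 116 (2009),
314--333.

\bibitem{Klyachko} A. Klyachko, \emph{Stable bundles, representation theory and
Hermitian operators}, Selecta Math. (N.S.) 4 (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$
tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb model of
$GL_n(\C)$ tensor products II}, J. Amer. Math. Soc. 17 (2004), 19--48.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem{McSwiggen} C. McSwiggen, \emph{Box splines, tensor product
multiplicities and the volume function}, Algebr. Comb. 4 (2021), 435--464.

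\bibitem{Paradan} P.-E. Paradan, \emph{Wall-crossing formulas in Hamiltonian
geometry}, in Geometric Aspects of Analysis and Mechanics, Progr. Math. 292,
Birkh\"auser, 2011.

\bibitem{Rassart} E. Rassart, \emph{A polynomiality property for
Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A 107 (2004),
161--179.

\bibitem{Sturmfels} B. Sturmfels, \emph{On vector partition functions}, J.
Combin. Theory Ser. A 72 (1995), 302--309.

\bibitem{Th94} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde
formula}, Invent. Math. 117 (1994), 317--353.

\bibitem{Th96} M. Thaddeus, \emph{Geometric invariant theory and flips}, J.
Amer. Math. Soc. 9 (1996), 691--723.

\end{thebibliography}
\end{document}
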